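\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dt}{\,\d{}t}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\newtheorem*{lemma}{Lemma}

\title[Mass dependence of QEI bounds: a short proof]
{A Short Proof of the Mass Dependence of Quantum Energy Inequality Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eveson and Fewster [J. Math. Phys. {\bf 48} 093506 (2007)] obtained
Quantum Energy Inequality bounds which are exponentially small in the
mass, by way of a two-sided estimate for the lowest eigenvalue of a
polyharmonic operator on an interval. We give a short, elementary proof
of these results, with slightly better constants. The upper estimate
comes from a known trial function. The lower estimate comes from two
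applications of Green's formula, together with Rolle's theorem and the
Cauchy--Schwarz inequality. The same calculation gives the limiting
ratio of the first two eigenvalues, which Eveson and Fewster observed
numerically.
\end{abstract}
\maketitle

\section{Introduction}

The energy density of a quantum field may be negative, but Quantum
Energy Inequalities (QEIs) prevent it from being very negative for very
long. Consider the free real scalar field of mass $m>0$ in Minkowski
space of dimension $d\ge2$. Let $\rho(\tau)$ be its expected
normal-ordered energy density, in a Hadamard state, as measured by an
inertial observer at proper time $\tau$. The QEI of~\cite{FE98,FT99}
states that, for real $g\in C_0^\infty(\mathbb{R})$,
\begin{equation}\label{eq:QEI}
\int\rho(\tau)g(\tau)^2\,\d\tau\ge
-\frac{K_d}{\pi}\int_m^\infty u^d\,|\widehat g(u)|^2\,Q_d(u/m)\,\d u .
\end{equation}
Here $\widehat g(u)=\int\e^{-\i u\tau}g(\tau)\,\d\tau$ and, with $A_k$
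denoting the area of the unit $k$-sphere,
$$K_d=\frac{A_{d-2}}{2d(2\pi)^{d-1}},\qquad
Q_d(x)=\frac{d}{x^d}\int_1^x y^2(y^2-1)^{(d-3)/2}\,\d y .$$

Starting from \eqref{eq:QEI}, Eveson and Fewster~\cite{EF07} studied how
the supremum of $\rho$ over an open interval $I$ of length $\tau_0$ is
constrained when $m\tau_0$ is large, refining the bounds of~\cite{FP06}.
Put $K_2'=6K_2/5$, $K_d'=K_d$ for $d>2$, and
$$\Lambda_n=\frac{2\Gamma(n+1)\Gamma(2n+1/2)}{\Gamma(n+1/2)} .$$
Their main result is that, for every integer $n\ge d/2$,
\begin{equation}\label{eq:main}
\sup_{\tau\in I}\rho(\tau)\ge-\frac{C_{d,n}m^d}{(m\tau_0)^{2n}},
\qquad C_{d,n}=4^nK_d'\Lambda_n .
\end{equation}
The best choice of $n$ gives $\sup_I\rho\ge-\mathcal{Q}(m,\tau_0)$,
where\footnote{The introduction to the arXiv version of~\cite{EF07} has
the larger constant $2^{d+1}\sqrt\pi$ in place of $\sqrt{2\pi}$. The
bound stated here implies that one, and agrees with the calculation in
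Sec.~4 of~\cite{EF07}.}
\begin{equation}\label{eq:exp}
\mathcal{Q}(m,\tau_0)\sim
\sqrt{2\pi}\,K_d'\,m^d(m\tau_0)^{1/2}\e^{-m\tau_0/2}
\qquad(m\tau_0\to\infty).
\end{equation}

The technical core of~\cite{EF07} concerns the least eigenvalue
$\lambda_n$ of the problem
\begin{equation}\label{eq:poly}
(-1)^n\varphi^{(2n)}=\lambda\varphi\quad\text{on }(-1,1),\qquad
\varphi^{(j)}(\pm1)=0\quad(0\le j<n).
\end{equation}
It is proved there that, for all $n\ge1$,
\begin{equation}\label{eq:EF}
\frac{\Lambda_n}{R_n}<\lambda_n<\Lambda_n,\qquad
R_n={}_3F_2(1/2,1,-n;1-2n,n+1;1),
\end{equation}
and that $R_n\to1$, so that $\lambda_n\sim\Lambda_n\sim\sqrt2\,(2n)!$.
The proof applies the solution operator of \eqref{eq:poly} to
$(1-t^2)^n$, computes the result by inverting a matrix of binomial
coefficients and summing hypergeometric series, and appeals to a
comparison principle for positive operators.

Two other proofs of the asymptotic formula for $\lambda_n$ are known to
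us. B\"ottcher and Widom~\cite{BW} had already obtained it by an
asymptotic analysis of an explicit Green kernel. They also found an upper
bound by using $(1-t^2)^n$ as a trial function, and we shall reuse this.
Kalyabin~\cite{K10} deduced the asymptotic formula from the sharp bound
for $|h(t)|$ in terms of $\|h^{(n)}\|_{L^2}$, which he determined at
every point $t$. This approach gives
$\lambda_n\ge\Lambda_n/(1+\frac1{2n-1})$; see~\cite{K14}, or the
statement in~\cite{HNOR}. Both arguments need an explicit kernel or its
diagonal, and both give lower bounds weaker than that in \eqref{eq:EF}.

In this paper we prove \eqref{eq:main}, \eqref{eq:exp} and
\eqref{eq:EF}, the last in the sharper form
\begin{equation}\label{eq:new}
\frac{4n}{4n+1}\,\Lambda_n<\lambda_n\le\frac{4n+1}{4n+2}\,\Lambda_n
\qquad(n\ge1).
\end{equation}
The ratio of these two bounds is $1-(4n+1)^{-2}$. Our contribution is
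the lower bound, which requires no formula for the solution operator. We
express the boundary value $\varphi^{(n)}(1)$ of an eigenfunction in two
ways, one linear and one quadratic in $\varphi$, and compare the results
by the Cauchy--Schwarz inequality. Apart from \eqref{eq:QEI}, only
textbook analysis is assumed.

Sec.~\ref{sect:reduction} proves \eqref{eq:main}.
Sec.~\ref{sect:eigenvalue} proves \eqref{eq:new} and deduces
\eqref{eq:EF}, and Sec.~\ref{sect:choice} derives \eqref{eq:exp}.
Sec.~\ref{sect:remarks}, which is not needed for these proofs, describes
what the method says about the rest of the spectrum.

\section{Reduction to a Rayleigh quotient}\label{sect:reduction}

All functions on $[-1,1]$ will be real, and $\ip{\cdot,\cdot}$ and
$\|\cdot\|$ denote the $L^2$ inner product and norm. Fix $n\ge1$ and set
$$L=(-1)^n\frac{\d^{2n}}{\d t^{2n}},\qquad f(t)=(1-t^2)^n,\qquad
p(t)=(1-t^2)^{n-1},$$
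so that $Lf=(2n)!$ and $Lp=0$. We shall use the beta integral
$$J_k=\int_{-1}^1(1-t^2)^k\dt=\frac{\sqrt\pi\,k!}{\Gamma(k+3/2)}
=\frac{2^{2k+1}(k!)^2}{(2k+1)!},\qquad
\frac{J_k}{J_{k-1}}=\frac{2k}{2k+1},$$
in terms of which
\begin{equation}\label{eq:Lambda}
\Lambda_n=\frac{(2n)!\,J_{n-1}}{J_{2n-1}}
=\frac{4^n\,n!\,(n-1)!}{J_{2n-1}} .
\end{equation}
As $J_k\sim\sqrt{\pi/k}$, this shows that $\Lambda_n\sim\sqrt2\,(2n)!$.
After $n$ integrations by parts, we obtain the quotient considered
in~\cite{BW}:
\begin{equation}\label{eq:trial}
\frac{\|f^{(n)}\|^2}{\|f\|^2}=\frac{\ip{f,Lf}}{\|f\|^2}
=\frac{(2n)!\,J_n}{J_{2n}}=\frac{4n+1}{4n+2}\,\Lambda_n .
\end{equation}

We pass from \eqref{eq:QEI} to such a quotient as in~\cite{EF07}. First,
$K_dQ_d\le K_d'$ on $[1,\infty)$. For $d>2$ this follows from
$y^2-1\le y^2$, and for $d=2$ it is an elementary estimate
from~\cite{FP06}.\footnote{Indeed, $Q_2(\cosh s)=\tanh s+s\sech^2s$ has
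derivative $2(1-s\tanh s)\sech^2s$. Its maximum is attained where
$s\tanh s=1$, and equals that value of $s$, which is less than $6/5$
because $\e^{12/5}>11$.} Next, if $2n\ge d$ then $u^d\le m^{d-2n}u^{2n}$
for $u\ge m$. Since $|\widehat g|$ is even, \eqref{eq:QEI} and
Plancherel's theorem give
$$\Big(\sup_I\rho\Big)\int_I g^2\,\d\tau\ge
-K_d'\,m^{d-2n}\int_I\big(g^{(n)}\big)^2\,\d\tau$$
for real $g\in C_0^\infty(I)$. We may suppose that the supremum is finite
and that $I$ is centred at $0$. The inequality then extends by density to
the Sobolev space $W_0^{n,2}(I)$, which contains
$g(\tau)=f(2\tau/\tau_0)$. For this $g$, \eqref{eq:trial} gives
$$\sup_I\rho\ge-K_d'\,m^{d-2n}\Big(\frac2{\tau_0}\Big)^{2n}\,
\frac{4n+1}{4n+2}\,\Lambda_n ,$$
which implies \eqref{eq:main}.

\section{Bounds on the Minimal Eigenvalue}\label{sect:eigenvalue}

Call $h\in C^{2n}[-1,1]$ \emph{clamped} if it obeys the boundary
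conditions in \eqref{eq:poly}. We have $\lambda_n>0$ and, by Rayleigh's
principle, $\lambda_n\|h\|^2\le\ip{h,Lh}$ for all clamped $h$. The upper
bound in \eqref{eq:new} therefore follows from \eqref{eq:trial}.

Every eigenfunction $\varphi$ extends to an entire function with zeros of
order at least $n$ at $\pm1$, so it can be written as $\varphi=qf$ with
$q$ analytic. For the lower bound we need one qualitative fact about $q$.

\begin{lemma}
The eigenvalue $\lambda_n$ has an even, non-negative eigenfunction
$\varphi=qf$, and $q$ is strictly monotone on $[0,1]$.
\end{lemma}

The existence of a non-negative eigenfunction is classical (see, for
example, \cite{GGS}), as is the technique of counting zeros. We prove
both assertions, since Rolle's theorem gives them together.

\begin{proof}[Proof of Lemma]
We count distinct zeros in $(-1,1)$. If $h$ is clamped then, by Rolle's
theorem, each of the first $n$ differentiations gains at least one zero,
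and each later one loses at most one. Hence $Lh$ has at least as many
zeros as $h$. Applying this to $h-cf$, for a constant $c$, we find that
\begin{equation}\label{eq:rolle}
\text{if $h/f$ takes the value $c$ at $k$ points of $(-1,1)$,
then so does $Lh/(2n)!$\,.}
\end{equation}
In particular, $Lh\ge0$ implies $h\ge0$.

Let $\chi$ be any eigenfunction for $\lambda_n$, and let $h$ be the
clamped solution of $Lh=\lambda_n|\chi|$ (integrate $2n$ times and
subtract a Hermite interpolating polynomial). Then $L(h\pm\chi)\ge0$, so
$h\ge|\chi|$. Rayleigh's principle gives $\|h\|^2\le\ip{h,|\chi|}$, which
forces $h=|\chi|$. Thus $h$ is a non-negative eigenfunction, and we take
$\varphi(t)=h(t)+h(-t)$.

If $q$ took some value twice on $(0,1)$, it would take it four times on
$(-1,1)$. By \eqref{eq:rolle}, $\varphi$ would also take some value four
times. Then $\varphi'$ would have at least three zeros, $\varphi^{(n)}$
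at least $n+2$, and $\varphi^{(2n-1)}$ at least three. But
$\varphi^{(2n-1)}$ is strictly monotone, because its derivative
$(-1)^n\lambda_n\varphi$ has one sign and only isolated zeros. So $q$ is
injective on $(0,1)$, and hence strictly monotone on $[0,1]$.
\end{proof}

We now come to the main step. Let $\varphi=qf$ be an even eigenfunction
with eigenvalue $\lambda$, and let $v$ be a smooth even function with
$v^{(j)}(\pm1)=0$ for $0\le j<n-1$. Of the boundary terms
$v^{(j)}\varphi^{(2n-1-j)}$ in Green's formula, only that with $j=n-1$
survives, so
\begin{equation}\label{eq:green}
\ip{Lv-\lambda v,\varphi}=2\,v^{(n-1)}(1)\,\varphi^{(n)}(1).
\end{equation}
We use this twice. The first choice is $v=p$, for which $Lp=0$ and
$p^{(n-1)}(1)=(-2)^{n-1}(n-1)!$. The second is the multiplier
$v=t\varphi'$ of Rellich~\cite{Rellich} (see~\cite{PS} for polyharmonic
operators). Here $v^{(j)}=t\varphi^{(j+1)}+j\varphi^{(j)}$, so
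$Lv-\lambda v=2n\lambda\varphi$ and $v^{(n-1)}(1)=\varphi^{(n)}(1)$. The
results are
\begin{equation}\label{eq:two}
\lambda\ip{p,\varphi}=(-2)^n(n-1)!\,\varphi^{(n)}(1),\qquad
n\lambda\|\varphi\|^2=\varphi^{(n)}(1)^2 .
\end{equation}
Write $M_k(q)=J_k^{-1}\int_{-1}^1q(t)(1-t^2)^k\dt$ for the mean of $q$
with weight $(1-t^2)^k$. Using \eqref{eq:Lambda} and
$\varphi^{(n)}(1)=(-2)^nn!\,q(1)$, we can restate \eqref{eq:two} as
\begin{equation}\label{eq:means}
\lambda\,M_{2n-1}(q)=\Lambda_n\,q(1),\qquad
\lambda\,M_{2n}(q^2)=\frac{4n+1}{4n}\,\Lambda_n\,q(1)^2 .
\end{equation}

Now take $\varphi$ as in the Lemma. Then $M_{2n-1}(q)>0$, and eliminating
$q(1)$ gives the exact formula
\begin{equation}\label{eq:exact}
\lambda_n=\frac{4n}{4n+1}\,\Lambda_n\,\frac{M_{2n}(q^2)}{M_{2n-1}(q)^2}.
\end{equation}
Since $\lambda_n<\Lambda_n$, the first equation in \eqref{eq:means} shows
that $q(1)<M_{2n-1}(q)$. The monotone function $q$ is therefore
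decreasing on $[0,1]$, and its mean increases when the weight is
concentrated towards the origin. Explicitly, the derivative of
$t(1-t^2)^{2n}$ is $(4n+1)(1-t^2)^{2n}-4n(1-t^2)^{2n-1}$, so
$$M_{2n}(q)-M_{2n-1}(q)
=-\frac1{4nJ_{2n-1}}\int_{-1}^1t\,q'(t)(1-t^2)^{2n}\dt>0 .$$
By the Cauchy--Schwarz inequality,
$M_{2n-1}(q)^2<M_{2n}(q)^2\le M_{2n}(q^2)$. The last factor in
\eqref{eq:exact} thus exceeds $1$, and \eqref{eq:new} is proved.

The formula $\lambda_n\sim\Lambda_n\sim\sqrt2\,(2n)!$ follows at once. To
recover \eqref{eq:EF} as stated, together with $R_n\to1$, it suffices to
check that
\begin{equation}\label{eq:R}
1+\frac1{4n}\le R_n<1+\frac1{2n-1}.
\end{equation}
By definition, $R_n=c_0+\dots+c_n$, where $c_0=1$ and
$$\frac{c_{j+1}}{c_j}
=\frac12\cdot\frac{2j+1}{n+j+1}\cdot\frac{n-j}{2n-1-j}\in(0,\tfrac12]
\qquad(0\le j<n).$$
Hence $R_n<1+2c_1<1+1/(2n-1)$. In the other direction, $R_1=5/4$, while
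for $n\ge2$
$$4n(R_n-1)\ge4n(c_1+c_2)=\frac{4n^3+11n^2}{4n^3+10n^2+2n-4}>1 .$$

\section{The optimal choice of $n$}\label{sect:choice}

With $x=m\tau_0/2$, the best of the bounds \eqref{eq:main} is given by
$$\mathcal{Q}(m,\tau_0)=K_d'\,m^d\min_{n\ge d/2}\Lambda_nx^{-2n}.$$
The ratio
$$\frac{\Lambda_{n+1}}{\Lambda_n}
=(2n+2)\Big(2n+1-\frac1{4(2n+1)}\Big)$$
lies between $(2n+1)^2$ and $(2n+2)^2$, so the minimum occurs at
$2n=x+O(1)$ as $x\to\infty$. For such $n$ we have
$2n\log(2n/x)-2n=-x+O(1/x)$, and Stirling's formula gives
$$\Lambda_nx^{-2n}\sim\sqrt2\,(2n)!\,x^{-2n}\sim2\sqrt{\pi x}\,\e^{-x}.$$
This proves \eqref{eq:exp}.

\section{Remarks on the role of $(1-t^2)^{n-1}$}\label{sect:remarks}

The identities \eqref{eq:two} do not depend on the Lemma, and hold for
every even eigenfunction. They also hold for odd eigenfunctions if $p$ is
replaced by $tp$, because $L(tp)=0$ and \eqref{eq:green} requires only
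that $v$ and $\varphi$ have the same parity. Eliminating
$\varphi^{(n)}(1)$, we find for $\|\varphi\|=1$ that
$$\frac{\Lambda_n}{\lambda}=\frac{\ip{p,\varphi}^2}{J_{2n-1}}
\quad\text{($\varphi$ even)},\qquad
\frac{\Lambda_n}{\lambda}=\frac{\ip{tp,\varphi}^2}{J_{2n-1}}
\quad\text{($\varphi$ odd)}.$$
There is an orthonormal basis of eigenfunctions, each even or odd. Since
$\|p\|^2=J_{2n-2}$ and $\|tp\|^2=J_{2n-2}-J_{2n-1}$, Parseval's identity
gives
\begin{equation}\label{eq:sums}
\sum_{\text{even}}\frac{\Lambda_n}{\lambda}=1+\frac1{4n-2},\qquad
\sum_{\text{odd}}\frac{\Lambda_n}{\lambda}=\frac1{4n-2}.
\end{equation}
In particular $\Lambda_n/\lambda_n\le1+1/(4n-2)$, which already improves
on the lower bounds of~\cite{BW,K14}. A reader who wants only
$\lambda_n\sim\sqrt2\,(2n)!$ may therefore omit the Lemma. Its sole
purpose is to replace $4n-2$ by $4n$, and so to reach \eqref{eq:EF}.

Finally, let $\lambda_n'$ be the second eigenvalue of \eqref{eq:poly}. By
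\eqref{eq:new}, $\lambda_n$ contributes more than $1$ to the first sum in
\eqref{eq:sums}, so every other term in either sum is at most $1/(4n-2)$.
On the other hand, $\lambda_n'$ is at most the Rayleigh quotient of the
odd function $tf$. We evaluate this using $L(tf)=(2n+1)!\,t$ and
$\int_{-1}^1t^2(1-t^2)^k\dt=J_k/(2k+3)$, and obtain
$$4n-2\le\frac{\lambda_n'}{\Lambda_n}\le\frac{(4n+1)(4n+3)}{4n+6}
=4n-2+\frac{15}{4n+6}.$$
Thus $n\lambda_n/\lambda_n'\to1/4$, as the numerical evidence in Sec.~6
of~\cite{EF07} suggested. That the solution operators are asymptotically
of rank one can also be read off from the kernel estimates of~\cite{BW};
for large-$n$ expansions of the low-lying eigenvalues, see~\cite{KA}.

\end{document}
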